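\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Div}{{\rm Div}}
\newcommand{\ddc}{dd^c}
\newcommand{\dbar}{\overline\partial}
\newcommand{\FS}{{\rm FS}}
\newcommand{\MP}{{\rm MP}}
\newcommand{\Prob}{{\rm Prob}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}

\title[Convergence speed for random zeros without $L^2$ extension]
{Convergence speed for zeros of random holomorphic sections:
a proof without $L^2$ extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dinh, Ma and Marinescu on the
speed of equidistribution of random zeros for semipositive singular
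Hermitian line bundles. It uses neither the Ohsawa--Takegoshi theorem
nor meromorphic transforms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

The aim of this note is to derive the convergence speed of random zero
divisors, for powers of a line bundle with a singular metric, from the
classical $L^2$-estimate for $\dbar$ and elementary potential theory.

For smooth positively curved metrics, equidistribution was proved by
Shiffman--Zelditch \cite{SZ}. Dinh--Sibony \cite{DS} obtained speed
estimates through their theory of meromorphic transforms, see also
\cite{DMS}. Coman--Marinescu \cite{CM} proved equidistribution for
singular metrics, and Dinh--Ma--Marinescu \cite{DMM} found the speed
$O(\frac1p\log p)$ in that case. Later developments are described in
\cite{BCM,CMM,MV}.

We state first an abstract result. Let $(X,\omega_X)$ be a connected
compact K\"ahler manifold of dimension $n$. For a current $T$ and an
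open set $U\subset X$, let $\|T\|_{U,-2}$ be the supremum of
$|\langle T,\phi\rangle|$ over smooth forms $\phi$ supported in $U$
with $\|\phi\|_{\mathscr C^2}\leq1$. We omit $U$ when $U=X$.
Let $V$ be a Hermitian vector space of dimension $d+1\geq2$, and let
$1\leq k\leq n$. Denote by $\omega_\FS$ the Fubini--Study form of volume
one on $\P(V)$, and by $\sigma_\MP$ the product of the Fubini--Study
probability measures on $\P(V^*)^k$. A point $\xi\in\P(V^*)^k$ gives $k$
hyperplanes of $\P(V)$, whose intersection is called $H_\xi$.

\begin{theorem}\label{t:abstract}
There is $c>0$, depending only on $(X,\omega_X)$, with the following
property. Let $\Phi:X\dashrightarrow\P(V)$ be a meromorphic map, put
$m_{k-1}=\langle\Phi^*(\omega_\FS^{k-1}),\omega_X^{n-k+1}\rangle$, and
let $\gamma>0$. For all $\xi$ outside a set of $\sigma_\MP$-measure at
most $3k\,e^{-\gamma/c}$, the pull-back $\Phi^*[H_\xi]$ exists and
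\[
\big\|\Phi^*[H_\xi]-\Phi^*(\omega_\FS^k)\big\|_{-2}\leq\gamma\,m_{k-1}.
\]
\end{theorem}

This is \cite[Theorem 1.1]{DMM}, except that the measure of the
exceptional set is now bounded independently of $d$.

We turn to the main theorem. Let $(L,h^L)$ be a holomorphic line bundle
on $X$ with a singular Hermitian metric. Let $(F,h^F)$ be either the
trivial bundle or the canonical bundle $K_X$ with the metric given by
$\omega_X$. The space $H^0_{(2)}(X,L^p\otimes F)$ consists of the
holomorphic sections which are square integrable for
$h_p=(h^L)^{\otimes p}\otimes h^F$ and $\omega_X^n$. Its $L^2$ product
defines a Fubini--Study probability measure $\sigma_p$ on its
projectivization, and we set
\[
(\Omega(L,F),\sigma_\infty)
=\prod_p\big(\P H^0_{(2)}(X,L^p\otimes F),\sigma_p\big).
\]
Indices for which the space of sections is zero are omitted. We will see
that there are only finitely many of them in the cases below.
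Currents $T_p$ converge to $T$ on $U$ \emph{with speed} $O(c_p)$ if
$\|T_p-T\|_{U,-2}=O(c_p)$.

\begin{theorem}[{\cite[Theorem 1.2]{DMM}}]\label{t:main}
Suppose that $c_1(L,h^L)\geq0$ on $X$, and that we are in one of the
following two cases, where $\varepsilon$ and $A$ are positive constants.
\begin{enumerate}
\item[(i)] $F$ is trivial, $U=X$, and $L$ is big, with a singular metric
$\widetilde h^L$ such that
$c_1(L,\widetilde h^L)\geq\varepsilon\omega_X$ and
$h^L\leq A\widetilde h^L$.
\item[(ii)] $F=K_X$, and $U$ is a non-empty open set such that
$c_1(L,h^L)\geq\varepsilon\omega_X$ near $\overline U$.
\end{enumerate}
Then, for $\sigma_\infty$-almost every $([s_p])\in\Omega(L,F)$, the
currents $\frac1p[\Div(s_p)]$ converge to $c_1(L,h^L)$ on $U$ with speed
$O(\frac1p\log p)$.
\end{theorem}

The proof in \cite{DMM} has three parts: a deviation estimate based on
\cite{DS,DMS}, a pointwise upper bound for the Bergman kernel function
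$B_p$, and a pointwise lower bound. The first part can be made
elementary by known arguments, see Sodin's account of Offord's estimate
\cite{So} or the moment method of \cite{BCM}. We replace each of the
first two parts by an application of Jensen's inequality.

The real difficulty is the lower bound. All the proofs we know for
general singular metrics, including \cite{CM,CMM,DMM}, follow Demailly
\cite{D92} and use the Ohsawa--Takegoshi extension theorem \cite{OT}
in addition to the $L^2$-estimate for $\dbar$. The paper \cite{BCM}
takes its Bergman kernel estimate from \cite{CMM}. Our main observation
is that no extension theorem is needed, because at most points a
\emph{constant} is a good enough local extension. The gradient of a
local weight $\Psi$ of $h_p$ has $L^1$-norm $O(p)$. This implies that,
for $z$ outside a set of measure $O(pr)$, the mean of $e^{-2\Psi}$ on the
ball of center $z$ and radius $r$ is $O(e^{-2\Psi(z)})$. Cutting off a
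constant on that ball costs a factor $r^{-2}$, and integrating over the
scales $r\leq1/p$ gives exactly the required $O(\log p)$.

The other ingredients are known. Prescribing the value of a section by
a weight with a logarithmic pole, and the exponential integrability of
plurisubharmonic functions, are due to Bombieri, Skoda and H\"ormander
\cite{Bo,Sk,H90}. Approximation of plurisubharmonic functions in $L^1$,
without a rate, is a classical application of the $L^2$-estimate
\cite[Section 4.2]{H94}. The auxiliary metric used in case (i) comes
from \cite{DMM}. Treating common zeros one hypersurface at a time is
also a familiar method, see e.g.\ \cite{Sh}. Since our lower bound holds
only on average, we do not reprove the separate result of \cite{DMM} on
uniform approximation for H\"older weights.

Section \ref{s:prelim} collects the standard facts we need.
Section \ref{s:abstract} contains a lemma on Gaussian variables and the
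proof of Theorem \ref{t:abstract}. Theorem \ref{t:main} is proved in
Section \ref{s:semipos}, which uses that lemma but not
Theorem \ref{t:abstract}.

\section{Preliminaries}\label{s:prelim}

We write $\ddc=\frac i\pi\partial\dbar$, and psh for plurisubharmonic.
The ball of center $z$ and radius $r$ in $\C^n$ is $\B(z,r)$, and
$\B_r=\B(0,r)$. Integrals over such balls are taken with respect to
Lebesgue measure unless another measure is shown. A psh function has a
locally integrable gradient: up to a harmonic function, it is locally
the convolution of a finite measure with the Newton kernel, whose
gradient is locally integrable.

Let $H$ be a singular metric on a holomorphic line bundle $G\to X$. Its
weight in a holomorphic frame $e_G$ is the locally integrable function
$\Psi$ with $|e_G|_H=e^{-\Psi}$, and $c_1(G,H)=\ddc\Psi$. Where this
current is positive, we take the psh representative of $\Psi$. For a
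holomorphic section $s\neq0$, the Poincar\'e--Lelong formula reads
\begin{equation}\label{e:PL}
[\Div(s)]-c_1(G,H)=\ddc\log|s|_H.
\end{equation}

Let $\mu$ be the probability measure proportional to $\omega_X^n$, and
put $\|s\|_H^2=\int_X|s|_H^2\,d\mu$. This normalization does not change
$\sigma_p$. If $S_1,\ldots,S_{d_p}$ is an orthonormal basis of
$H^0_{(2)}(X,L^p\otimes F)$, the Bergman kernel function is
$B_p=\sum_j|S_j|^2_{h_p}$. At every point where the weight is finite,
the Cauchy--Schwarz inequality gives
\begin{equation}\label{e:CS}
|s|^2_{h_p}\leq B_p\,\|s\|^2_{h_p}
\qquad\text{for all }s\in H^0_{(2)}(X,L^p\otimes F).
\end{equation}
Moreover,
\begin{equation}\label{e:dim}
\int_XB_p\,d\mu=d_p\leq\dim H^0(X,L^p\otimes F)=O(p^n).
\end{equation}
The last bound holds for arbitrary line bundles on a compact manifold,
see \cite[Lemma 2.2.6 and Theorem 1.7.1]{MM}.

A standard complex Gaussian variable has density $\pi^{-1}e^{-|a|^2}$
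on $\C$. A standard Gaussian vector in a Hermitian space $W$ has
independent coordinates of this kind in an orthonormal basis. Its law is
unitarily invariant. Hence its class in $\P(W)$ is distributed according
to the Fubini--Study measure, and its image under a linear form of norm
one is a standard complex Gaussian variable.

\section{Large deviations in the abstract setting}\label{s:abstract}

The next lemma is a variant of Offord's estimate
\cite[Theorem 3]{So}.

\begin{lemma}\label{l:gauss}
Let $\nu$ be a finite positive measure on a space $Y$. Let
$(R_y)_{y\in Y}$ be a jointly measurable family of random variables such
that, for $\nu$-almost every $y$, the variable $R_y$ is distributed as
the modulus of a standard complex Gaussian. Then for $t>0$,
\[
\Prob\Big\{\int_Y|\log R_y|\,d\nu(y)>t\,\nu(Y)\Big\}\leq3e^{-t}.
\]
\end{lemma}

\begin{proof}
We may assume $\nu(Y)=1$. By Jensen's inequality and Fubini's theorem,
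\[
\mathbb E\exp\int_Y|\log R_y|\,d\nu
\leq\int_Y\mathbb E\,(R_y+R_y^{-1})\,d\nu
=\int_0^\infty(r+r^{-1})\,2re^{-r^2}dr=\tfrac32\sqrt\pi<3.
\]
Now apply Markov's inequality.
\end{proof}

For Theorem \ref{t:abstract} we need the Poincar\'e--Lelong formula on
an effective analytic cycle $Z$ of pure dimension in a complex manifold,
see \cite[\S16]{Ch}. If $H$ is smooth and $s$ vanishes identically on no
component of $Z$, then $\log|s|_H$ is locally integrable on $Z$ and
\begin{equation}\label{e:PLZ}
[Z\cdot\Div(s)]-c_1(G,H)\wedge[Z]=\ddc\big(\log|s|_H\,[Z]\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:abstract}]
Let $\Gamma\subset X\times\P(V)$ be the graph of $\Phi$, let
$\pi_1,\pi_2$ be the two projections, and put
$\beta=\pi_2^*\omega_\FS$. By definition,
$\Phi^*T=(\pi_1)_*(\pi_2^*T\wedge[\Gamma])$.
Represent $\xi$ by independent standard Gaussian vectors
$\xi_1,\ldots,\xi_k\in V^*$, and define
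\[
Z_0=\Gamma,\qquad Z_j=Z_{j-1}\cdot\pi_2^{-1}\big(\P(\ker\xi_j)\big),
\qquad u_j(x,[v])=\log\frac{|\xi_j(v)|}{|v|}.
\]
Given $Z_{j-1}$, the forms $\xi_j$ which vanish on one of its components
lie in finitely many proper subspaces of $V^*$. So almost surely the
hyperplanes are in general position, all these intersections are proper
(possibly empty), and $\Phi^*[H_\xi]=(\pi_1)_*[Z_k]$ exists.
By \eqref{e:PLZ},
\begin{equation}\label{e:step}
[Z_j]-\beta\wedge[Z_{j-1}]=\ddc\big(u_j[Z_{j-1}]\big).
\end{equation}
This also shows, by induction, that $[Z_j]$ depends measurably on $\xi$.
Put $T_j=\beta^{k-j}\wedge[Z_{j-1}]$. Multiplying \eqref{e:step} by
$\beta^{k-j}$ and summing over $j$, we get
\[
[Z_k]-\beta^k\wedge[\Gamma]=\sum_{j=1}^k\ddc(u_jT_j).
\]
If $\phi$ is an $(n-k,n-k)$-form on $X$ with
$\|\phi\|_{\mathscr C^2}\leq1$, the real and imaginary parts of
$\ddc\phi$ lie between two fixed multiples of $\omega_X^{n-k+1}$ in the
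sense of strongly positive forms. Therefore, for some $C=C(X,\omega_X)$,
\begin{equation}\label{e:sum}
\big\|\Phi^*[H_\xi]-\Phi^*(\omega_\FS^k)\big\|_{-2}
\leq C\sum_{j=1}^k\int|u_j|\,d\nu_j,
\qquad\nu_j:=T_j\wedge\pi_1^*\omega_X^{n-k+1}.
\end{equation}
By \eqref{e:step} the currents $T_j$ are cohomologous, so every positive
measure $\nu_j$ has the same mass as $\nu_1$, namely $m_{k-1}$.
Also, $\nu_j$ depends only on $\xi_1,\ldots,\xi_{j-1}$. Conditioning on
these vectors, we find from Lemma \ref{l:gauss} that
$\int|u_j|\,d\nu_j>t\,m_{k-1}$ with probability at most $3e^{-t}$.
The theorem follows from \eqref{e:sum} with $c=nC$ and $t=\gamma/c$.
\end{proof}

\section{Equidistribution for semipositively curved metrics}
\label{s:semipos}

For a singular Hermitian line bundle $(G,H)$ on $X$, put
\[
\Theta(H)=c_1(G,H)-c_1(K_X,h^{K_X}).
\]
We use the following case of the $L^2$-estimate of
Andreotti--Vesentini--H\"ormander. It is \cite[Th\'eor\`eme 5.1]{D82}
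applied to $(n,1)$-forms with values in $G\otimes K_X^{-1}$.

\begin{theorem}\label{t:L2}
Suppose that $\Theta(H)\geq\lambda\omega_X$ for a continuous function
$\lambda\geq0$ on $X$. Let $g$ be a smooth $\dbar$-closed $G$-valued
$(0,1)$-form, supported in $\{\lambda\geq1\}$, with $\|g\|_H<\infty$.
Then $g=\dbar u$ for a section $u$ of $G$ with $\|u\|_H\leq\|g\|_H$.
\end{theorem}

The following lemma is classical \cite[4.4.5]{H90}. We include its short
proof.

\begin{lemma}\label{l:exp}
If $v\leq0$ is psh on $\B_1$ and $v(0)\geq-1$, then
$\int_{\B_{1/4}}e^{-v}\leq C$, where $C$ depends only on $n$.
\end{lemma}

\begin{proof}
Using polar coordinates and restricting $v$ to the complex lines through
$0$, we may assume $n=1$. The Riesz decomposition gives $v=v_1+v_2$,
where
\[
v_1(\zeta)=\int\log\Big|\frac{\zeta-a}{1-\overline a\zeta}\Big|\,d\nu(a),
\qquad\nu:=\ddc v|_{\B_{1/e}},
\]
and $v_2\leq0$ is harmonic on $\B_{1/e}$. Both functions are
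non-positive, so both are at least $-1$ at the origin. By Harnack's
inequality, $-v_2$ is bounded on $\B_{1/4}$ by an absolute constant.
The mass $m$ of $\nu$ satisfies $m\leq-v_1(0)\leq1$. If $m=0$ we are
done. Otherwise Jensen's inequality gives
\[
e^{-v_1(\zeta)}\leq e^{-v_1(\zeta)/m}
\leq\int\frac2{|\zeta-a|}\,\frac{d\nu(a)}m,
\]
and the integral of the right-hand side over $\B_{1/4}$ is bounded by an
absolute constant.
\end{proof}

We now apply this lemma on small balls. The result takes the place of
the extension theorem.

\begin{lemma}\label{l:good}
Let $\Psi$ be psh near $\overline\B_2$ and let $0<r\leq1/8$. For all
$z\in\B_1$ outside a set of measure at most
$Cr\|\nabla\Psi\|_{L^1(\B_2)}$, we have
\[
\int_{\B(z,r)}e^{-2\Psi}\leq Cr^{2n}e^{-2\Psi(z)}<\infty.
\]
Here $C$ depends only on $n$.
\end{lemma}

\begin{proof}
Let $\delta(z)$ be the mean of $|\Psi-\Psi(z)|$ on $\B(z,8r)$. For
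$|w|\leq8r$ we have
\[
\|\Psi(\cdot+w)-\Psi\|_{L^1(\B_1)}\leq8r\|\nabla\Psi\|_{L^1(\B_2)}.
\]
Averaging in $w$ gives the same bound for $\int_{\B_1}\delta$. Hence,
outside a set of the stated measure, $\Psi(z)$ is finite and
$4^n\delta(z)\leq1/2$. Fix such a point $z$. For $y\in\B(z,4r)$, the
submean inequality on $\B(y,4r)\subset\B(z,8r)$ gives
\[
\Psi(y)-\Psi(z)\leq4^n\delta(z)\leq1/2.
\]
So Lemma \ref{l:exp} applies to $v(w)=2\Psi(z+4rw)-2\Psi(z)-1$, and it
yields the desired inequality.
\end{proof}

Next we cut off a constant and correct it to a holomorphic section.

\begin{lemma}\label{l:peak}
Fix a chart of $X$ whose image contains $\overline\B_2$. There are
$M,C>0$, depending only on the chart and on $(X,\omega_X)$, with the
following property. Suppose that
\begin{equation}\label{e:curv}
\Theta(H)\geq0\ \text{ on }X,\qquad
\Theta(H)\geq M\omega_X\ \text{ on }\B_2,
\end{equation}
and let $e_G$ be a frame of $G$ on $\B_2$ with weight $\Psi$. Let
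$z\in\B_1$ and $0<r\leq1/8$ be such that
$I:=\int_{\B(z,r)}e^{-2\Psi}$ is finite. Then there is $s\in H^0(X,G)$
with
\[
s(z)=e_G(z),\qquad\|s\|_H^2\leq Cr^{-2n-2}I.
\]
\end{lemma}

\begin{proof}
Fix a smooth function $0\leq\chi\leq1$, compactly supported in $\B_1$
and equal to $1$ on $\B_{1/2}$. Define
\[
\lambda(y)=\chi(y-z),\qquad\rho(y)=n\lambda(y)\log|y-z|,\qquad
\tau(y)=\chi\Big(\frac{y-z}r\Big)e_G(y),
\]
and extend them by zero to $X$. Then $\rho\leq0$, and
$\ddc\rho\geq-(M-1)\omega_X$ for some $M$ independent of $z$.
With this choice of $M$, condition \eqref{e:curv} gives
$\Theta(He^{-2\rho})\geq\lambda\omega_X$.

The form $\dbar\tau$ is supported in $\{r/2\leq|y-z|\leq r\}$. On this
set $\lambda=1$ and
$|\dbar\tau|_H^2e^{-2\rho}\leq Cr^{-2n-2}e^{-2\Psi}$.
Theorem \ref{t:L2}, applied to $He^{-2\rho}$, gives $u$ such that
$\dbar u=\dbar\tau$ and
\[
\|u\|_H^2\leq\int_X|u|_H^2e^{-2\rho}\,d\mu\leq Cr^{-2n-2}I.
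\]
Near $z$, the section $u$ is holomorphic, $\Psi$ is bounded above, and
$e^{-2\rho}=|y-z|^{-2n}$ is not integrable. Hence $u(z)=0$.
Since $\|\tau\|_H^2\leq CI$, we can take $s=\tau-u$.
\end{proof}

We can now estimate the Bergman kernel function.

\begin{theorem}\label{t:bergman}
In both cases of Theorem \ref{t:main},
$\|\log B_p\|_{L^1(U,\mu)}=O(\log p)$ as $p\to\infty$.
In particular, $d_p\geq1$ for all large $p$.
\end{theorem}

\begin{proof}
For the positive part, Jensen's inequality and \eqref{e:dim} give
\[
\int_X\log^+B_p\,d\mu\leq\int_X\log(1+B_p)\,d\mu\leq\log(1+d_p)
=O(\log p).
\]
For the negative part, cover $\overline U$ by the unit balls of finitely
many charts as in Lemma \ref{l:peak}. We choose the charts so that $L$
is trivial on them and, in case (ii), so that
$c_1(L,h^L)\geq\varepsilon\omega_X$ on them. It is enough to treat one
such ball $\B_1$. Constants below do not depend on $p$, $z$ or $r$.

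We first choose a metric $H_p$ on $L^p\otimes F$ which satisfies
\eqref{e:curv} for large $p$. In case (ii) we take $H_p=h_p$, for which
$\Theta(H_p)=p\,c_1(L,h^L)$. In case (i) we fix an integer $p_0\geq1$
with $p_0\varepsilon\omega_X-c_1(K_X,h^{K_X})\geq M\omega_X$ and take
\[
H_p=(h^L)^{\otimes(p-p_0)}\otimes(A\widetilde h^L)^{\otimes p_0}.
\]
In both cases $H_p=h_pe^{-2\eta}$, where $\eta\leq0$ is integrable and
independent of $p$. The weight $\Psi_p$ of $H_p$ on the chart is
$(p-p_0)\psi+p_0\widetilde\psi$ in case (i) and $p\psi+\kappa$ in case
(ii), where $\psi,\widetilde\psi,\kappa$ are fixed weights of
$h^L,A\widetilde h^L,h^{K_X}$. Thus $\Psi_p$ is psh for large $p$, and
$\|\nabla\Psi_p\|_{L^1(\B_2)}\leq Cp$.

Let $0<r\leq1/8$. By Lemmas \ref{l:good} and \ref{l:peak}, for every
$z\in\B_1$ outside a set of measure at most $Cpr$ there is a
holomorphic section $s\neq0$ with
\[
\|s\|_{h_p}^2\leq\|s\|_{H_p}^2\leq C_1r^{-2}e^{-2\Psi_p(z)}
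=C_1r^{-2}e^{-2\eta(z)}|s(z)|^2_{h_p}<\infty.
\]
By \eqref{e:CS}, we have $C_1B_p(z)\geq r^2e^{2\eta(z)}$ at these
points. Put $f_p=\eta-\frac12\log(C_1B_p)$ and $r=e^{-t}$.
We have shown that
\[
\mu\{z\in\B_1:f_p(z)>t\}\leq Cpe^{-t}\qquad\text{for }t\geq\log8.
\]
It follows that, for large $p$,
\[
\int_{\B_1}f_p^+\,d\mu\leq\log p+\int_{\log p}^\infty Cpe^{-t}\,dt
=\log p+C.
\]
Since $\log^-B_p\leq2f_p^++2|\eta|+|\log C_1|$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $s_p$ be independent standard Gaussian vectors in the spaces
$H^0_{(2)}(X,L^p\otimes F)$, so that $([s_p])$ has law $\sigma_\infty$.
For large $p$ and almost every $x\in U$ we have $0<B_p(x)<\infty$, and
then $|s_p(x)|_{h_p}/\sqrt{B_p(x)}$ is the modulus of a standard complex
Gaussian. Apply Lemma \ref{l:gauss} with $\nu=\mu|_U$ and $t=2\log p$.
Together with Theorem \ref{t:bergman}, it shows that
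\[
\big\|\log|s_p|_{h_p}\big\|_{L^1(U,\mu)}
\leq2\log p+\tfrac12\|\log B_p\|_{L^1(U,\mu)}\leq C\log p
\]
with probability at least $1-3p^{-2}$. By the Borel--Cantelli lemma,
almost surely this holds for all large $p$. Finally, \eqref{e:PL} gives
\[
\frac1p[\Div(s_p)]-c_1(L,h^L)
=\frac1p\,\ddc\log|s_p|_{h_p}+\frac1p\,c_1(F,h^F).
\]
Pairing with a test form supported in $U$ and moving $\ddc$ onto that
form, we obtain almost surely
\[
\Big\|\frac1p[\Div(s_p)]-c_1(L,h^L)\Big\|_{U,-2}
\leq\frac Cp\Big(1+\big\|\log|s_p|_{h_p}\big\|_{L^1(U,\mu)}\Big)
=O\Big(\frac{\log p}p\Big).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCM} T.~Bayraktar, D.~Coman and G.~Marinescu,
\emph{Universality results for zeros of random holomorphic sections},
Trans. Amer. Math. Soc. \textbf{373} (2020), 3765--3791.

\bibitem{Bo} E.~Bombieri, \emph{Algebraic values of meromorphic maps},
Invent. Math. \textbf{10} (1970), 267--287.

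\bibitem{Ch} E.~M.~Chirka, \emph{Complex analytic sets}, Kluwer, 1989.

\bibitem{CMM} D.~Coman, X.~Ma and G.~Marinescu,
\emph{Equidistribution for sequences of line bundles on normal K\"ahler
spaces}, Geom. Topol. \textbf{21} (2017), 923--962.

\bibitem{CM} D.~Coman and G.~Marinescu,
\emph{Equidistribution results for singular metrics on line bundles},
Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{48} (2015), 497--536.

\bibitem{D82} J.-P.~Demailly, \emph{Estimations $L^2$ pour l'op\'erateur
$\dbar$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une
vari\'et\'e k\"ahl\'erienne compl\`ete},
Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{15} (1982), 457--511.

\bibitem{D92} J.-P.~Demailly, \emph{Regularization of closed positive
currents and intersection theory}, J. Algebraic Geom. \textbf{1} (1992),
361--409.

\bibitem{DMM} T.-C.~Dinh, X.~Ma and G.~Marinescu,
\emph{Equidistribution and convergence speed for zeros of holomorphic
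sections of singular Hermitian line bundles},
J. Funct. Anal. \textbf{271} (2016), 3082--3110. Theorem numbers refer
to arXiv:1411.4705.

\bibitem{DMS} T.-C.~Dinh, G.~Marinescu and V.~Schmidt,
\emph{Equidistribution of zeros of holomorphic sections in the
non-compact setting}, J. Stat. Phys. \textbf{148} (2012), 113--136.

\bibitem{DS} T.-C.~Dinh and N.~Sibony, \emph{Distribution des valeurs de
transformations m\'eromorphes et applications},
Comment. Math. Helv. \textbf{81} (2006), 221--258.

\bibitem{H90} L.~H\"ormander, \emph{An introduction to complex analysis
in several variables}, 3rd ed., North-Holland, 1990.

\bibitem{H94} L.~H\"ormander, \emph{Notions of convexity},
Birkh\"auser, 1994.

\bibitem{MM} X.~Ma and G.~Marinescu, \emph{Holomorphic Morse
inequalities and Bergman kernels}, Progr. Math. 254, Birkh\"auser, 2007.

\bibitem{MV} G.~Marinescu and D.-V.~Vu, \emph{A survey on asymptotic
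equilibrium distribution of zeros of random holomorphic sections},
arXiv:2504.15083.

\bibitem{OT} T.~Ohsawa and K.~Takegoshi, \emph{On the extension of $L^2$
holomorphic functions}, Math. Z. \textbf{195} (1987), 197--204.

\bibitem{Sh} B.~Shiffman, \emph{Convergence of random zeros on complex
manifolds}, Sci. China Ser. A \textbf{51} (2008), 707--720.

\bibitem{SZ} B.~Shiffman and S.~Zelditch, \emph{Distribution of zeros of
random and quantum chaotic sections of positive line bundles},
Comm. Math. Phys. \textbf{200} (1999), 661--683.

\bibitem{Sk} H.~Skoda, \emph{Sous-ensembles analytiques d'ordre fini ou
infini dans $\C^n$}, Bull. Soc. Math. France \textbf{100} (1972),
353--408.

\bibitem{So} M.~Sodin, \emph{Zeros of Gaussian analytic functions},
Math. Res. Lett. \textbf{7} (2000), 371--381; arXiv:math/0007030.

\end{thebibliography}

\end{document}
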